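\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\D}{\mathfrak D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\br}{\mathbf r}
\newcommand{\bl}{\mathbf l}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Existence of tamely ramified torsors]{A short proof of the existence
criterion for tamely ramified torsors}
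\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Borne characterized, by the weights of essentially finite parabolic
bundles, the existence of a torsor under a finite abelian group scheme with
prescribed tame ramification. We give a short proof of their theorem over an
arbitrary field. Beyond the two equivalences of categories on which the
statement rests, its tools are Nakayama's lemma, Weil restriction and flat
descent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ramified covers and parabolic bundles}

Nori \cite{Nor82} showed that torsors under finite group schemes over a proper
variety $X$ are governed by essentially finite vector bundles. When covers are
allowed to ramify along a divisor $D$, parabolic bundles take the place of
vector bundles, and their weights record the ramification
\cite{Bis97,Bor07,Bor09}.

Biswas and Borne call a cover a tamely ramified torsor if it is induced from a
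Kummer cover locally in the flat topology. They prove that such a torsor, with
abelian group and given ramification indices, exists exactly when every weight
allowed by these indices is carried by an essentially finite parabolic bundle
with abelian monodromy \cite[Theorem 2.8]{BB22}.

\subsection{Earlier work}

The original proof has two parts. The first identifies tamely ramified torsors
with those torsors on a stack of roots whose total space is a scheme. It uses a
stack of equivariant morphisms in one direction. In the other it uses residual
gerbes and a Tannakian extension to torsors of Alper's descent theorem
\cite[Theorem 10.3]{Alp13}. The second part decides when the stack of roots has
such a torsor. It combines the uniformization criterion of \cite{BB17}, a limit
argument on inertia stacks, and the abelianization of affine gerbes.

Later work has widened the setting. Ahlqvist \cite[Theorem 9.18]{Ahl24} treats
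more general ramification data, as an application of his classification of
stacky covers. Mehidi \cite[Theorem 4.4]{Meh26} proves a non-abelian analogue
for log smooth $X$, in which the covers are Kummer log flat torsors.

\subsection{Main result}

We reprove the theorem of Biswas and Borne, Theorem \ref{thm:main} below, under
its original hypotheses. We keep their idea of working on the stack of roots.
We also quote the parabolic correspondence and Nori's theorem, which are needed
to make sense of the statement. Three observations replace the machinery
described above. Here $t_i^{r_i}=s_i$ are the equations of a Kummer cover.

\begin{enumerate}
\item The ideal $(t_i)$ is the largest homogeneous ideal whose degree zero part
lies in $(s_i)$. So it is independent of the Kummer chart, and it descends
(\S\ref{sec:down}).
\item Pull an abelian torsor back from the stack of roots to a Kummer cover,
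and twist the grading by the local monodromy. The degree zero part of the
coordinate ring then defines a flat cover over which the torsor is induced
(\S\ref{sec:up}).
\item A bundle with all weights at a point has all weights nearby. So one
bundle has all weights everywhere, and its monodromy gives the required torsor
(\S\ref{sec:proof}). No uniformization criterion is needed.
\end{enumerate}

Several ingredients are borrowed, although we include their proofs.
Propositions \ref{prop:down} and \ref{prop:up} are versions of the two halves
of \cite[Proposition 3.5]{BB22}, and the second is related to the slice
theorems of \cite{CEPT96,Mar15}. The twist in (2) is an explicit form of the
torsor of isomorphisms used in \cite{BB22}. That paper also contains the
description of weights by characters, the description of basic objects by
monodromy, and a compactness argument parallel to (3) for inertia stacks. Lemma
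\ref{lem:basis} is the familiar local splitting of bundles on a stack of roots
\cite{Bor07,Bor09}. The use of Weil restriction comes from
\cite[\S4.1]{BB17}, where the result is credited to Vistoli.

\subsection{Notations and conventions}

Throughout, $X$ is a proper, geometrically connected and geometrically reduced
scheme over a field $k$. We fix a finite family $\bD=(D_i)_{i\in I}$ of
distinct integral effective Cartier divisors, whose union $D$ has simple normal
crossings, and positive integers $\br=(r_i)_{i\in I}$. The scheme $X$ is
regular along $D$, but need not be so elsewhere.

The letters $x,y$ denote closed points of $X$. Put $I_x=\{i\mid x\in D_i\}$,
and let $\br_x$ have entries $r_i$ for $i\in I_x$ and $1$ for the other $i$.
The group scheme $\mu_x=\prod_{i\in I_x}\mu_{r_i}$ has character group
$\Lambda_x=\prod_{i\in I_x}\ZZ/r_i$, and we identify its actions with
$\Lambda_x$-gradings. An element of $\ZZ^I$ and its class in $\Lambda_x$ are
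written alike. The $\bl$ with $0\le\bl<\br_x$ represent all classes, and
$(\be_i)$ is the standard basis of $\ZZ^I$. A scheme or a field in subscript
indicates base change.

\section{The existence criterion}

We recall the definitions of \cite[\S2]{BB22}.

\subsection{Tamely ramified torsors}

A \emph{Kummer neighbourhood} of $x$ is an affine open neighbourhood
$U=\Spec R$ that meets $D_i$ only for $i\in I_x$, together with equations
$s_i\in R$ of these divisors. Its \emph{Kummer cover} is
\[
Z=\Spec A,\qquad A=R[t_i\mid i\in I_x]/(t_i^{r_i}-s_i).
\]
We let $\mu_x$ act by giving $t_i$ degree $\be_i$. Thus
$A_{\bl}=R\,\mathbf t^{\bl}$ for $0\le\bl<\br_x$.

\begin{definition}\label{def:tame}
Let $G$ be a finite abelian $k$-group scheme, $Y$ a $G$-scheme, and
$f:Y\to X$ a finite flat invariant morphism. We call $f$ a \emph{tamely
ramified $G$-torsor with ramification data $(\bD,\br)$} if every $x$ has a
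Kummer neighbourhood $U$ for which there exist
\begin{itemize}
\item a field extension $k'/k$ and a monomorphism
$\rho:(\mu_x)_{k'}\to G_{k'}$,
\item a flat morphism $T\to U_{k'}$, locally of finite presentation, whose
image in $X$ contains $x$, and
\item an isomorphism $Y_T\simeq Z_T\times^{\mu_x}G$ of $G$-schemes over $T$.
\end{itemize}
The right-hand side is the quotient of $Z_T\times G$ by the free action
$h(u,g)=(hu,\rho(h)^{-1}g)$ of $\mu_x$. We call $T$ a \emph{chart} (see also
\S\ref{app:charts}).
\end{definition}

\subsection{Parabolic bundles}

A \emph{parabolic bundle} $\E_\cdot$ with weights in $\frac1\br\ZZ^I$ is a
contravariant functor from the ordered set $\frac1\br\ZZ^I$ to vector bundles
on $X$, with natural isomorphisms
$\E_{\cdot+\mathbf m}\simeq\E_\cdot(-\mathbf m\cdot\bD)$ for
$\mathbf m\in\ZZ^I$. For $\mathbf m\ge0$ these must turn the transition maps
$\E_{\cdot+\mathbf m}\to\E_\cdot$ into the natural inclusions.

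\begin{definition}
We say that $\bl/\br$ is a \emph{weight} of $\E_\cdot$ at $x\in D$ if
\begin{equation}\label{eq:weight}
\bigoplus_{i\in I_x}\E_{(\bl+\be_i)/\br}\longrightarrow\E_{\bl/\br}
\end{equation}
is not surjective on the stalks at $x$.
\end{definition}

A bundle $\E$, parabolic or not, is \emph{finite} if $a(\E)\simeq b(\E)$ for
two different polynomials $a,b$ with coefficients in $\mathbb N$. It is
\emph{essentially finite} if it is the kernel of a morphism of finite bundles.
Essentially finite parabolic bundles form a Tannakian category
(\S\ref{sec:roots}). Let $\langle\E_\cdot\rangle$ be the Tannakian subcategory
generated by one of them. Deligne's fundamental group $\varpi(\E_\cdot)$ is the
affine group scheme in $\langle\E_\cdot\rangle$ that each fibre functor
$\omega$ sends, naturally in $\omega$, to
$\underline{\mathrm{Aut}}^\otimes(\omega)$ \cite[\S6]{Del89}.

\begin{definition}
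An essentially finite parabolic bundle $\E_\cdot$ is \emph{basic} if
$\varpi(\E_\cdot)$ comes from an affine $k$-group scheme. That is, its Hopf
algebra is isomorphic to $V\otimes_k\mathbf 1$ for a Hopf $k$-algebra $V$,
where $\mathbf 1$ is the unit object.
\end{definition}

\subsection{Statement}

\begin{theorem}[Biswas--Borne]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some finite abelian $k$-group scheme $G$, there is a tamely
ramified $G$-torsor $Y\to X$ with ramification data $(\bD,\br)$.
\item[(b)] For every closed point $x\in D$ and every $\bl\in\ZZ^I$ with
$0\le\bl<\br_x$, some basic essentially finite parabolic bundle with weights in
$\frac1\br\ZZ^I$ has $\bl/\br$ as a weight at $x$.
\end{enumerate}
\end{theorem}

The proof is prepared in \S\ref{sec:stack} and completed in
\S\ref{sec:proof}.

\section{Torsors on the stack of roots}\label{sec:stack}

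\subsection{Stack of roots}\label{sec:roots}

Let $\pi:\X\to X$ be the stack of $r_i$-th roots of the line bundles
$\OO_X(D_i)$ with their canonical sections \cite[Appendix B]{AGV08}. It carries
effective Cartier divisors $\D_i$ with $r_i\D_i=\pi^*D_i$. A root of a regular
section is regular. So, for an algebraic stack $\Y$ flat over $X$, an
$X$-morphism $\Y\to\X$ amounts to a family of effective Cartier divisors $E_i$
on $\Y$ with $r_iE_i=D_i|_\Y$.

Over a Kummer neighbourhood we have $\X_U=[Z/\mu_x]$, and $\D_i$ is defined by
$t_i$ \cite[Corollaire 3.5]{Bor07}. Quasi-coherent sheaves on $\X_U$ are
therefore graded $A$-modules, and $\pi_*$ takes the part of degree zero. In
particular $\pi_*$ commutes with base change and preserves vector bundles.

These are the two equivalences that we quote.

\begin{theorem}[{\cite[Th\'eor\`eme 2.4.7]{Bor09}}]\label{thm:par}
The formula $\E_{\bl/\br}=\pi_*(\F(-\bl\cdot\D))$ defines a tensor equivalence
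from vector bundles $\F$ on $\X$ to parabolic bundles $\E_\cdot$ with weights
in $\frac1\br\ZZ^I$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 5.5, Theorems 5.7 and 7.9]{BV15}}]
\label{thm:nori}
Let $\Y$ be a geometrically connected and geometrically reduced algebraic stack
of finite type over $k$, on which every vector bundle has a finite-dimensional
space of sections. There is a universal morphism $\Y\to\Pi$ to a profinite
gerbe. Pullback along it is a tensor equivalence from vector bundles on $\Pi$
to essentially finite vector bundles on $\Y$.
\end{theorem}

Theorem \ref{thm:nori} applies to $\X$. Indeed $\pi$ is a universal
homeomorphism, the geometrically reduced open substack $X\setminus D$ is the
complement of a Cartier divisor, and $H^0(\X,\F)=H^0(X,\pi_*\F)$. From now on
we regard parabolic bundles with weights in $\frac1\br\ZZ^I$ as bundles on
$\X$. Allowing larger denominators does not change which of them are
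essentially finite or basic (\S\ref{app:denom}).

\subsection{Weights}

Let $U$ be a Kummer neighbourhood of $x$. There is exactly one point $z$ of $Z$
above $x$. Its ideal $\mathfrak n=(\mathfrak m_x,\mathbf t)$ is homogeneous,
and its residue field is $k(x)$. If a vector bundle $\F$ on $\X_U$ is given by
the graded module $M$, its \emph{fibre} $\F[x]=M/\mathfrak nM$ is a
representation of $\mu_x$ over $k(x)$. We call $\F$ \emph{full at $x$} if every
character of $\mu_x$ occurs in $\F[x]$.

\begin{lemma}\label{lem:basis}
After shrinking $U$ around $x$, homogeneous lifts of a homogeneous basis of
$M/\mathfrak nM$ form an $A$-basis of $M$.
\end{lemma}

\begin{proof}
By Nakayama's lemma they form a basis outside a closed subset of $Z$ that
misses $z$. The image of this subset in $U$ is closed and misses $x$.
\end{proof}

\begin{corollary}\label{cor:weights}
Let $\F$ be a vector bundle on $\X$.
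\begin{enumerate}
\item It has $\bl/\br$ as a weight at $x\in D$ if and only if
$\F[x]_{-\bl}\ne0$.
\item If it is full at $x$, it is full at all closed points near $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Over $U$, the map \eqref{eq:weight} is
$(t_i):\bigoplus_iM_{-\bl-\be_i}\to M_{-\bl}$. The fibre at $x$ of its cokernel
is $\F[x]_{-\bl}$, and Nakayama's lemma applies.

(2) By Lemma \ref{lem:basis} we may assume that $\F$ is, over $U$, a sum of
line bundles $\OO(\bl\cdot\D)$ in which every class $\bl\in\Lambda_x$ appears.
For $y\in U$, the fibre $\OO(\bl\cdot\D)[y]$ has degree $-\bl$, and
$\Lambda_x\to\Lambda_y$ is onto.
\end{proof}

\subsection{Monodromy}

As $X\setminus D$ is nonempty and geometrically reduced, it has a point $\xi$
with values in a finite separable extension $K/k$. Let $\X\to\Pi$ be given by
Theorem \ref{thm:nori}. The image of $\xi$ identifies $\Pi_K$ with $\B\Gamma$
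for a profinite $K$-group scheme $\Gamma$.

For $\F$ essentially finite, let $H_\F$ be the image of $\Gamma$ in
$\GL(\xi^*\F)$. It is a finite $K$-group scheme, the Tannaka group of
$\langle\F\rangle$ at $\xi$. By construction, $\F_K$ is associated with the
$H_\F$-torsor $\X_K\to\B\Gamma\to\B H_\F$.

\begin{lemma}\label{lem:mono}\mbox{}
\begin{enumerate}
\item An essentially finite bundle $\F$ is basic if and only if $H_\F$ is
abelian. Finite direct sums of basic bundles are basic.
\item A vector bundle associated with a torsor on $\X$ under a finite abelian
$k$-group scheme $G$ is essentially finite and basic.
\item If $\F$ is essentially finite and basic, there are a finite abelian
$k$-group scheme $G$ and a $G$-torsor $P\to\X$ such that $\F_K$ is associated
with $P_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An ind-object $\mathcal M$ of $\langle\F\rangle$ satisfies
$H^0(\Pi,\mathcal M)\otimes_kK=(\xi^*\mathcal M)^{H_\F}$. So it has the form
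$V\otimes_k\mathbf 1$ if and only if $H_\F$ acts trivially on
$\xi^*\mathcal M$. Any Hopf structure on it then comes from $V$, because
$V\mapsto V\otimes_k\mathbf 1$ is a fully faithful tensor functor. For the Hopf
algebra of $\varpi(\F)$, the representation $\xi^*\mathcal M$ is $\OO(H_\F)$
with the conjugation action. This proves the first assertion. The second
follows from $H_{\F\oplus\F'}\subset H_\F\times H_{\F'}$.

(2) The morphism $\X\to\B G$ factors through $\Pi$. So the bundle comes from
$\Pi$, and $\Gamma$ acts on its pullback to $\xi$ through the automorphism
group scheme of a $G$-torsor over $K$, which is $G_K$.

(3) Let $Q\to\X_K$ be the $H_\F$-torsor above. Let $G$ and $P$ be the Weil
restrictions of $H_\F$ along $K/k$ and of $Q$ along $\X_K\to\X$. Over a Galois
closure of $K$ they become the products of the conjugates of $H_\F$ and of $Q$.
Hence $G$ is finite and abelian, and $P$ is a $G$-torsor. The adjunction
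morphism $P_K\to Q$ is equivariant along $G_K\to H_\F$, so a bundle associated
with $Q$ is associated with $P_K$.
\end{proof}

\subsection{From a tamely ramified torsor to the stack of roots}
\label{sec:down}

\begin{proposition}\label{prop:down}
If $Y\to X$ is a tamely ramified $G$-torsor with ramification data
$(\bD,\br)$, then $[Y/G]\simeq\X$ over $X$.
\end{proposition}

We first describe $\D_i$ in terms of $\pi$ alone, in a way that survives flat
base change.

\begin{lemma}\label{lem:ideal}
Let $T$ be a flat $X$-scheme. The ideal of $(\D_i)_T$ is the largest
quasi-coherent ideal $\mathcal J$ on $\X_T$ such that
$(\pi_T)_*\mathcal J\subset\OO_T$ is contained in the ideal of $(D_i)_T$.
\end{lemma}

\begin{proof}
We may assume that $T=\Spec R'$ lies over a Kummer neighbourhood of some $x$,
and that $i\in I_x$. The ideal $(t_i)$ of $A\otimes_RR'$ has degree zero part
$s_iR'$. Let $J$ be any homogeneous ideal with $J_0\subset s_iR'$, and let
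$a\mathbf t^{\bl}\in J$, where $a\in R'$ and $0\le\bl<\br_x$. If $l_i>0$, this
element lies in $(t_i)$. If $l_i=0$, multiplying it by
$\prod_{j\in I_x\setminus\{i\}}t_j^{r_j-l_j}$ gives
\[
a\prod_{j\in I_x\setminus\{i\}}s_j\in J_0\subset s_iR'.
\]
Each $s_j$ in the product is a nonzerodivisor on $R/s_iR$, hence on $R'/s_iR'$
by flatness. Thus $a\in s_iR'\subset(t_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:down}]
The stack $\Y=[Y/G]$ is flat over $X$. Each chart $T$ gives an isomorphism
\begin{equation}\label{eq:chart}
\Y_T\simeq[(Z_T\times G)/(\mu_x\times G)]=[Z_T/\mu_x]=\X_T,
\end{equation}
by which we transport $(\D_i)_T$ to $\Y_T$. For any two charts $T,T'$, equal or
not, the two resulting divisors agree over $T\times_XT'$ by Lemma
\ref{lem:ideal}. The charts are flat and open over $X$ and reach every closed
point, so they form an fpqc covering. The divisors therefore descend to
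effective Cartier divisors $E_i$ on $\Y$ with $r_iE_i=D_i|_\Y$. The morphism
$\Y\to\X$ that they define restricts to \eqref{eq:chart} over each chart, so it
is an isomorphism.
\end{proof}

\subsection{From the stack of roots to a tamely ramified torsor}\label{sec:up}

Let $G$ be a finite abelian $k$-group scheme and $q:P\to\X$ a $G$-torsor. Over
a Kummer neighbourhood of $x$, the scheme $W=P\times_\X Z$ is a $G$-torsor over
$Z$, with a commuting action of $\mu_x$ that lifts the action on $Z$. Since $z$
is fixed, $\mu_x$ acts on the fibre $W_z$ by automorphisms of $G$-torsors. As
$G$ is abelian, these are translations. So there is a homomorphism
$\rho_x:(\mu_x)_{k(x)}\to G_{k(x)}$, the \emph{local monodromy}, such that
\[
hw=\rho_x(h)^{-1}w\qquad(h\in\mu_x,\ w\in W_z).
\]
Here and below, points have values in arbitrary schemes.

\begin{proposition}\label{prop:up}
If every $\rho_x$ is a monomorphism, then $Y=\Spec_X(\pi_*q_*\OO_P)$ is a
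tamely ramified $G$-torsor over $X$ with ramification data $(\bD,\br)$.
\end{proposition}

\begin{proof}
The group $G$ acts on $Y$ over $X$. By the properties of $\pi_*$ recalled in
\S\ref{sec:roots}, the morphism $Y\to X$ is finite and flat, and
$Y_T=W_T/\mu_x$ (the spectrum of the ring of invariants) for every affine
$U$-scheme $T$.

Fix $x$. Extend scalars to $k(x)$ and replace $x,z$ by the canonical rational
points above them. This changes neither $W_z$ nor the proof of Lemma
\ref{lem:basis}. The formula
\[
h*w=\rho_x(h)\,hw
\]
defines a second action of $\mu_x$ on $W=\Spec C$. It lifts the action on $Z$
and is trivial on $W_z$. It therefore makes $C$ a graded $A$-algebra, finite
and locally free, with $C/\mathfrak nC$ in degree zero. By Lemma
\ref{lem:basis}, after shrinking $U$, the $A$-module $C$ has a basis of
elements of degree zero. Hence $C_0$ is a free $R$-module on the same basis,
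and
\[
A\otimes_RC_0\xrightarrow{\ \sim\ }C .
\]

Put $T=\Spec C_0$, a finite flat cover of $U$. The isomorphism above gives a
$Z$-morphism $Z_T\to W$, equivariant for the second action. This is a section
$\sigma$ of the torsor $W_T\to Z_T$ with $\sigma(hu)=\rho_x(h)\,h\sigma(u)$. In
the trivialization $Z_T\times G\simeq W_T$, $(u,g)\mapsto g\sigma(u)$, the
original action of $\mu_x$ becomes
\[
h(u,g)=(hu,\rho_x(h)^{-1}g).
\]
Thus $Y_T=W_T/\mu_x\simeq Z_T\times^{\mu_x}G$, and $T$ is a chart.
\end{proof}

\begin{remark}
Commutativity is what makes $\mu_x$ act on $W_z$ through the given action of
$G$. Rydh's examples \cite[Appendix B]{BB22} show that a non-abelian torsor
need not be determined near $x$ by its fibre.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume (a). By Proposition \ref{prop:down}, the morphism $f:Y\to X$ factors
through a $G$-torsor $q:Y\to\X$. The bundle $\F=q_*\OO_Y$ is associated with
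the regular representation, so it is essentially finite and basic by Lemma
\ref{lem:mono}(2). Its parabolic bundle is
$\E_{\bl/\br}=f_*\OO_Y(-\bl\cdot q^*\D)$. Since $f$ is finite, the cokernel of
\eqref{eq:weight} is the direct image of a line bundle on
$\bigcap_{i\in I_x}q^*\D_i$. This intersection contains the nonempty set
$f^{-1}(x)$, so the cokernel is nonzero at $x$. This proves (b).

Assume (b). For each $x$, some basic essentially finite bundle is full at $x$.
For $x\notin D$ take $\OO_\X$. For $x\in D$ take the direct sum over $\bl$ of
the bundles given by (b), using Corollary \ref{cor:weights}(1) and Lemma
\ref{lem:mono}(1). By Corollary \ref{cor:weights}(2) this bundle is full on an
open neighbourhood of $x$. Finitely many of these neighbourhoods cover $X$. The
sum $\F$ of the corresponding bundles is essentially finite, basic, and full at
every closed point.

Let $P\to\X$ be the $G$-torsor attached to $\F$ by Lemma \ref{lem:mono}(3).
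Over a common extension of $K$ and $k(x)$, the fibre $\F[x]$ is associated with
the torsor $W_z$, compatibly with the actions of $\mu_x$. The kernel of
$\rho_x$ acts trivially on $W_z$, hence on $\F[x]$. As all characters of
$\mu_x$ occur in $\F[x]$, this kernel is trivial. Proposition \ref{prop:up} now
gives (a). \qed

\appendix

\section{Two comments on the definitions}

\subsection{Denominators}\label{app:denom}

In \cite{BB22}, essential finiteness is defined among parabolic bundles with
arbitrary denominators, and is then identified with essential finiteness on
$\X$. For completeness we check this identification.

Let $\br'$ be a multiple of $\br$, and $\phi:\X'\to\X$ the morphism between the
stacks of roots. It is flat, $\phi_*\OO=\OO$, and enlarging the denominators
corresponds to the fully faithful tensor functor $\phi^*$. So if $\F$ is
essentially finite, then $\phi^*\F$ is too.

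Suppose conversely that $\phi^*\F$ is essentially finite. For every $x$, the
kernel of $\mu_{\br'_x}\to\mu_{\br_x}$ acts trivially on the fibre of
$\phi^*\F$, hence on the fibre of every $\F'$ in $\langle\phi^*\F\rangle$. By
Lemma \ref{lem:basis}, such an $\F'$ is, locally on $X$, a sum of line bundles
pulled back from $\X$. Thus $\phi_*\F'$ is a vector bundle and
$\phi^*\phi_*\F'\simeq\F'$. Now $\langle\phi^*\F\rangle$ is the category of
vector bundles on a finite gerbe. By Theorem \ref{thm:nori} for that gerbe,
$\phi^*\F$ is the kernel of a morphism between finite objects of
$\langle\phi^*\F\rangle$. Applying $\phi_*$ shows that $\F$ is essentially
finite. The same holds for each $\phi_*\F'$, so
$\langle\F\rangle\simeq\langle\phi^*\F\rangle$. In particular $\F$ is basic if
and only if $\phi^*\F$ is.

\subsection{Charts}\label{app:charts}

A chart in Definition \ref{def:tame} is a flat neighbourhood of $x$, so it has
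to reach only one point of $U_{k'}$ above $x$. This agrees with
\cite[Definition 2.2]{BB22} and with what the proof in \cite[\S3.4]{BB22}
constructs. The wording of \cite[Remark 2.3(1)]{BB22} could be read as asking
that one chart, with one $\rho$, cover all of $U_{k'}$. That reading would
exclude classical tame covers and make the theorem false.

Indeed, let $k=\mathbb Q$ and let $X\simeq\mathbb P^1$ be the quotient of
$\mathbb P^1$ by the automorphism $v\mapsto1/(1-v)$ of order $3$. The branch
divisor $D$ is a single closed point $x$ of degree $2$. The quotient map is a
tamely ramified $\ZZ/3$-torsor with $r=3$, so (b) holds. Over an algebraically
closed field, $X\setminus D$ becomes $\mathbb G_m$. Hence, for any abelian $G$
and any cover with these ramification data, the inertia monomorphisms
$\mu_3\to G$ at the two points above $x$ are inverse to each other. They are
therefore distinct, and no single $\rho$ serves both points.

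\end{document}
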